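\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand\Z{\mathbb{Z}}
\newcommand\N{\mathbb{N}}
\newcommand\kk{\Bbbk}
\newcommand\ba{\mathbf{a}}
\newcommand\aff{\textup{aff}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\numberwithin{equation}{section}
\setenumerate[1]{label=(\alph*)}

\begin{document}

\title[The basis theorem for quantum affine wreath algebras]{A short proof of the basis theorem for\\ quantum affine wreath algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

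\begin{abstract}
  We give a short proof of the basis theorem of Rosso and Savage for quantum affine wreath algebras.  The relations are verified on the regular module by observing that the kernel of the difference of their two sides is stable under the generators involved.  This leaves only a trivial case to check.  We also deduce the basis theorem for cyclotomic quotients, by division with remainder.
\end{abstract}

\maketitle
\thispagestyle{empty}

%=====================
\section{Introduction}
%=====================

The \emph{quantum affine wreath algebra} $H_n^\aff(A,z)$ of a symmetric superalgebra $A$ was introduced by Rosso and Savage \cite{RS20} as a common generalization of the affine Hecke algebras of type $A$ and the affine Yokonuma--Hecke algebras.  Its structure theory rests on the basis theorem \cite[Th.~3.10]{RS20}, which says that $H_n^\aff(A,z)$ is a free left module over $A^{\otimes n}[X_1^{\pm1},\dotsc,X_n^{\pm1}]$, with basis $T_w$, $w \in S_n$.  The aim of this note is to prove that theorem with very little computation.

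It is easy to see that the $T_w$ span.  Their independence has been approached in several ways.
\begin{enumerate}
  \item Rosso and Savage write down the expected regular module and verify the relations on it \cite[Prop.~3.8]{RS20}.  They use a list of identities for Demazure operators, and the braid relation takes several expansions followed by a division into four cases.

  \item Lai, Nakano and Xiang \cite[Th.~3.3.1]{LNX24} characterize, by nine groups of conditions, the quantum wreath products having such a basis.  Their proof is a grand loop induction, and Elias \cite{Eli22} obtains a related criterion from a diamond lemma.  Lai and Minets \cite[Prop.~3.10]{LM25} check the nine conditions for a class that includes $H_n^\aff(A,z)$ in the non-super case.

  \item Minets \cite{Min26} obtains a much simpler criterion, in terms of Yang--Baxter equations, by localizing and shifting the generators.  The basis theorem of \cite{LNX24}, extended to tensor categories, remains an input to the proof.

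  \item Mathas and Stroppel \cite{MS26} prove affine and cyclotomic basis theorems for their Rees affine Frobenius Hecke superalgebras, the former through a theory of Frobenius--Demazure operators.
\end{enumerate}

Our proof is closest to the first of these, and uses the same module.  Let $D$ be the difference of the two sides of a quadratic or braid relation, as an operator on this module.  For the relation $T_iT_{i+1}T_i = T_{i+1}T_iT_{i+1}$, Rosso and Savage show by expansion that the $X_k$ can be moved through $D$.  Our observation is that $T_i$ and $T_{i+1}$ can be moved through $D$ as well: one line gives
\[
  T_{i+1} D T_i = -D = T_i D T_{i+1}.
\]
The statement about the $X_k$ follows formally from this.  More importantly, it is now enough to evaluate $D$ on the basis vectors indexed by minimal coset representatives, and there it vanishes by definition.  The same principle disposes of the other relations.  Thus there is no case analysis on permutations, no localization and no appeal to a general basis criterion, and the only identity needed for Demazure operators is the Leibniz rule.  We also do without the commuting right action of the classical construction of Hecke algebras \cite[\S\S7.1--7.3]{Hum90}.

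The note is organized as follows.  Section~\ref{sec:def} recalls the definitions.  Section~\ref{sec:structure} contains the whole proof of the basis theorem, which is Theorem~\ref{affbasis}.  Section~\ref{sec:cyclotomic} is a supplement, in which we deduce the second basis theorem of Rosso and Savage \cite[Th.~4.10]{RS20}, for cyclotomic quotients (Theorem~\ref{cyclobasis}).  No result of \cite{RS20} is assumed.

%===================================
\section{Definitions}\label{sec:def}
%===================================

Let $\kk$ be a commutative ring, of any characteristic, and let $z \in \kk$ and $n \ge 1$.  Algebras and modules are superalgebras and supermodules over $\kk$, and $\bar a$ is the parity of $a$.

We write $s_i = (i,i+1) \in S_n$, and $s_iw > w$ means $\ell(s_iw) > \ell(w)$, where $\ell$ is the length.  We use two standard facts \cite[Th.~1.2.2, Prop.~2.1.1]{GP00}.  First, any two reduced words for a permutation are related by braid moves.  Second, if $s_iw > w$ for all $i$ in a set $I$, then $\ell(uw) = \ell(u) + \ell(w)$ for all $u \in \langle s_i : i \in I \rangle$.

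\subsection{Teleporters}

Let $A$ be a symmetric algebra with even trace $\tr \colon A \to \kk$.  Thus $\tr(ab) = (-1)^{\bar a \bar b}\tr(ba)$, and $A$ has finite homogeneous bases $B$ and $\{b^\vee : b \in B\}$ with $\tr(a^\vee b) = \delta_{a,b}$.  Write $a_i \in A^{\otimes n}$ for $a \in A$ placed in the $i$th factor.  The group $S_n$ acts on $A^{\otimes n}$ by the algebra automorphisms with $w(a_i) = a_{w(i)}$.  Define the even elements
\[
  t_{i,j} = \sum_{b \in B} b_i b_j^\vee \quad (i \ne j),
  \qquad c_i = z t_{i,i+1}.
\]

\begin{lem}\label{teleport}
  For $\ba \in A^{\otimes n}$ we have $c_i \ba = s_i(\ba) c_i$.  Moreover,
  \[
    s_j(c_i) = c_i \ \text{ if } |i-j| \ne 1,
    \qquad
    s_is_j(c_i) = c_j \ \text{ if } |i-j| = 1.
  \]
\end{lem}

\begin{proof}
  A tensor $\sum u \otimes v \in A \otimes A$ is determined by the form $(x,y) \mapsto \sum \tr(xu)\tr(vy)$.  The form of $t_{1,2}$ is $\tr(xy)$, and that of $t_{2,1} = \sum_b (-1)^{\bar b}\, b^\vee \otimes b$ is $(-1)^{\bar x \bar y}\tr(yx)$.  So $t_{1,2} = t_{2,1}$.  Both $a_1t_{1,2}$ and $t_{1,2}a_2$ have the form $\tr(xay)$, so they are equal, and applying $s_1$ gives $a_2t_{1,2} = t_{1,2}a_1$.  The lemma follows, since $w(t_{i,j}) = t_{w(i),w(j)}$.
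\end{proof}

\subsection{Quantum affine wreath algebras}

Put
\[
  P = A^{\otimes n}[X_1^{\pm1},\dotsc,X_n^{\pm1}],
  \qquad
  P_+ = A^{\otimes n}[X_1,\dotsc,X_n],
\]
where the $X_j$ are even and central.  We extend the action of $S_n$ to $P$ by $w(X_j) = X_{w(j)}$.

\begin{defin}[{\cite[Def.~2.5]{RS20}}]
  The algebra $H_n^\aff(A,z)$ is generated by the algebra $P$ and even elements $T_1,\dotsc,T_{n-1}$, subject to
  \begin{align}
    T_iT_j &= T_jT_i, && |i-j| > 1, \label{far} \\
    T_iT_jT_i &= T_jT_iT_j, && |i-j| = 1, \label{braid} \\
    T_i^2 &= c_iT_i + 1, \label{quad} \\
    T_i\ba &= s_i(\ba)T_i, && \ba \in A^{\otimes n}, \label{Ta} \\
    T_iX_j &= X_jT_i, && j \ne i,i+1, \label{TX} \\
    T_iX_iT_i &= X_{i+1}. \label{TXT}
  \end{align}
  Its subalgebra generated by $P_+$ and the $T_i$ is denoted $H_{n,+}^\aff(A,z)$.
\end{defin}

By \eqref{Ta}, $T_i$ commutes with $c_i$, so \eqref{quad} says that $T_i^{-1} = T_i - c_i$.  The product $T_w$ of the $T_i$ along a reduced word for $w \in S_n$ is well defined by \eqref{far} and \eqref{braid}, and \eqref{quad} gives
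\begin{equation}\label{TTw}
  T_iT_w =
  \begin{cases}
    T_{s_iw} & \text{if } s_iw > w, \\
    T_{s_iw} + c_iT_w & \text{if } s_iw < w.
  \end{cases}
\end{equation}

%==============================================
\section{Structure theory}\label{sec:structure}
%==============================================

\subsection{Demazure operators}

For $g \in P$, set
\[
  \partial_i(g) = \frac{c_i g - s_i(g) c_i}{1 - X_iX_{i+1}^{-1}}.
\]
The denominator is central and is not a zero divisor.  It divides the numerator, because for $g = \ba p$, with $p$ a monomial in the $X_j$, the numerator is $c_i\ba\,(p - s_i(p))$.  This also shows that $\partial_i$ preserves $P_+$.  The Leibniz rule
\begin{equation}\label{leibniz}
  \partial_i(gh) = \partial_i(g)h + s_i(g)\partial_i(h)
\end{equation}
is immediate from the definition.

\begin{lem}\label{pass}
  Let $T_i$ be an element of an algebra equipped with a homomorphism from $P$, and put $U_i = T_i - c_i$.  Then
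  \begin{equation}\label{Tg}
    T_i g = s_i(g)T_i + \partial_i(g) \quad \text{for all } g \in P
  \end{equation}
  if and only if $T_i$ satisfies \eqref{Ta}, \eqref{TX} and
  \begin{equation}\label{slide}
    T_iX_i = X_{i+1}U_i, \qquad U_iX_{i+1} = X_iT_i.
  \end{equation}
  In particular, \eqref{Tg} holds in $H_n^\aff(A,z)$.
\end{lem}

\begin{proof}
  The operator $\partial_i$ kills $\ba$ and the $X_j$ with $j \ne i,i+1$, while $\partial_i(X_{i+1}) = c_iX_{i+1} = -\partial_i(X_i)$.  So the listed relations are the cases $g = \ba, X_1,\dotsc,X_n$ of \eqref{Tg}.  By \eqref{leibniz}, the elements $g$ satisfying \eqref{Tg} form a subalgebra of $P$ that contains the inverse of each unit of $P$ lying in it.  This proves the equivalence.  In $H_n^\aff(A,z)$ we have $U_i = T_i^{-1}$, so \eqref{slide} follows from \eqref{TXT}.
\end{proof}

\subsection{Basis Theorem}

Let $V$ be the free left $P$-module on even vectors $e_w$, $w \in S_n$.  Guided by \eqref{TTw} and \eqref{Tg}, define $T_i \in \End_\kk(V)$ by
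\[
  T_ie_w =
  \begin{cases}
    e_{s_iw} & \text{if } s_iw > w, \\
    e_{s_iw} + c_ie_w & \text{if } s_iw < w,
  \end{cases}
  \qquad
  T_i(ge_w) = s_i(g)\,T_ie_w + \partial_i(g)e_w.
\]

\begin{lem}\label{kernel}
  Let $I \subseteq \{1,\dotsc,n-1\}$ and $D \in \End_\kk(V)$.  Suppose that
  \begin{enumerate}
    \item $\ker D$ is stable under $P$ and under $T_i$ for all $i \in I$, and
    \item $De_w = 0$ for every $w$ such that $s_iw > w$ for all $i \in I$.
  \end{enumerate}
  Then $D = 0$.
\end{lem}

\begin{proof}
  If $w$ is not as in (b), then $s_iw < w$ and $e_w = T_ie_{s_iw}$ for some $i \in I$.  By induction on length, $\ker D$ contains every $e_w$, and it is a $P$-submodule.
\end{proof}

\begin{prop}\label{action}
  The operators $T_i$ make the $P$-module $V$ into an $H_n^\aff(A,z)$-module.
\end{prop}

\begin{proof}
  All computations take place in $\End_\kk(V)$.  There \eqref{Tg} holds, by \eqref{leibniz}.  Hence so do \eqref{Ta}, \eqref{TX} and \eqref{slide}, by Lemma~\ref{pass}.

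  \medskip\noindent
  \emph{Relations \eqref{quad} and \eqref{TXT}.}
  By Lemma~\ref{teleport} and \eqref{Ta}, we have $T_iU_i = U_iT_i$ and $U_i\ba = s_i(\ba)U_i$.  So $D = U_iT_i - 1$ commutes with $T_i$, with $A^{\otimes n}$, and with $X_j$ for $j \ne i,i+1$.  It also commutes with $X_i$ and $X_{i+1}$, since \eqref{slide} gives
  \[
    U_iT_iX_i = U_iX_{i+1}U_i = X_iT_iU_i,
    \qquad
    T_iU_iX_{i+1} = T_iX_iT_i = X_{i+1}U_iT_i.
  \]
  If $s_iw > w$, then $U_iT_ie_w = U_ie_{s_iw} = e_w$.  Thus $D = 0$, by Lemma~\ref{kernel} with $I = \{i\}$.  We now know that
  \begin{equation}\label{inv}
    T_i^{-1} = T_i - c_i, \qquad T_iX_i = X_{i+1}T_i^{-1},
  \end{equation}
  which gives \eqref{quad} and \eqref{TXT}.

  \medskip\noindent
  \emph{Relations \eqref{far} and \eqref{braid}.}
  Let $D$ be the left side minus the right side, and let $u = s_is_j$ or $u = s_is_js_i$, respectively.  We apply Lemma~\ref{kernel} with $I = \{i,j\}$.  If $s_iw > w$ and $s_jw > w$, then $\ell(uw) = \ell(u) + \ell(w)$, so both sides of the relation send $e_w$ to $e_{uw}$.  This is (b).

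  For (a), note that $D\ba = u(\ba)D$, so $\ker D$ is stable under $A^{\otimes n}$.  Let $G$ be the group of invertible operators mapping $\ker D$ onto itself.  An invertible $x$ lies in $G$ as soon as $Dx = x'D$ for some invertible $x'$.  In particular $X_k \in G$ for $k \notin \{i,i+1,j,j+1\}$.  In view of \eqref{TXT}, it remains to show that $T_i,T_j,X_i,X_j \in G$.

  Suppose $|i-j| > 1$.  As $T_j$ commutes with $c_i$, we have $D = T_i^{-1}T_j - T_jT_i^{-1}$ by \eqref{inv}.  Hence
  \[
    T_iDT_i = -D, \qquad DX_i = X_{i+1}\big(T_i^{-1}T_j - T_jT_i^{-1}\big) = X_{i+1}D.
  \]
  So $T_i,X_i \in G$, and by symmetry $T_j,X_j \in G$.

  Suppose $|i-j| = 1$.  Lemma~\ref{teleport} and \eqref{Ta} give $T_iT_jc_i - c_jT_iT_j = 0$.  Subtracting this from $D$ yields $D = T_iT_jT_i^{-1} - T_j^{-1}T_iT_j$.  Hence
  \begin{equation}\label{key}
    T_jDT_i = -D \qquad \text{and, by symmetry,} \qquad T_iDT_j = -D.
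  \end{equation}
  So $T_i,T_j \in G$.  We may assume that $j = i+1$.  Then \eqref{TX} and \eqref{inv} give
  \[
    DX_i = X_{i+2}\big(T_iT_j^{-1}T_i^{-1} - T_j^{-1}T_i^{-1}T_j\big)
    = X_{i+2}\,(T_iT_j)^{-1}D\,(T_iT_j)^{-1}
    \stackrel{\eqref{key}}{=} X_{i+2}D.
  \]
  So $X_i \in G$, and then $X_j = T_iX_iT_i \in G$.
\end{proof}

\begin{theo}[Basis Theorem {\cite[Th.~3.10]{RS20}}]\label{affbasis}
  The algebra $H_n^\aff(A,z)$ is a free left $P$-module with basis $\{T_w : w \in S_n\}$, and $ge_w \mapsto gT_w$ defines an isomorphism of $H_n^\aff(A,z)$-modules $V \to H_n^\aff(A,z)$.
\end{theo}

\begin{proof}
  By \eqref{Tg} and \eqref{TTw}, $\sum_w PT_w$ is a left ideal.  It contains $1$, so the $T_w$ span.  The module homomorphism $H_n^\aff(A,z) \to V$, $h \mapsto he_{\id}$, sends $gT_w$ to $ge_w$.  So the $T_w$ are independent over $P$, and this homomorphism is bijective.
\end{proof}

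We write $X^\lambda = X_1^{\lambda_1} \dotsm X_n^{\lambda_n}$ and $\N = \{0,1,2,\dotsc\}$.

\begin{cor}\label{bases}
  Each of the families $(\ba X^\lambda T_w)$ and $(T_w \ba X^\lambda)$, indexed by $\ba \in B^{\otimes n}$, $\lambda \in \Z^n$ and $w \in S_n$, is a $\kk$-basis of $H_n^\aff(A,z)$.  Restricting to $\lambda \in \N^n$ gives bases of $H_{n,+}^\aff(A,z)$.
\end{cor}

\begin{proof}
  The first family is a basis by Theorem~\ref{affbasis}.  So is the second, because \eqref{Tg} and \eqref{TTw} give $T_wg \in w(g)T_w + \sum_{\ell(v) < \ell(w)} PT_v$.  Since the $\partial_i$ preserve $P_+$, the same arguments apply to $H_{n,+}^\aff(A,z) = \sum_w P_+T_w$.
\end{proof}

\begin{rem}
  Only the properties in Lemma~\ref{teleport} were used.  So Theorem~\ref{affbasis} holds for an arbitrary superalgebra $A$, with $zt_{1,2}$ replaced by any even $c \in A \otimes A$ such that $s_1(c) = c$ and $c\ba = s_1(\ba)c$ for all $\ba \in A \otimes A$.  In the non-super case, these are the symmetric weak Frobenius elements of \cite{LM25}.  The case $A = \kk$ gives the Bernstein basis of the affine Hecke algebra of type $A$ \cite[Prop.~3.7]{Lus89}.
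\end{rem}

%===================================================
\section{Cyclotomic quotients}\label{sec:cyclotomic}
%===================================================

We now pass to cyclotomic quotients.  The element $F$ below, the estimate of its degree, and the induction on $n$ come from \cite[\S7.5]{Kle05} and \cite[\S4]{RS20}.  We shorten their argument by presenting the quotient as the cokernel of one monic map, in the spirit of Kang and Kashiwara's treatment of cyclotomic quiver Hecke algebras \cite{KK12}.

\subsection{Definitions}

Fix $d \ge 1$ and even central elements $a^{(0)},\dotsc,a^{(d)}$ of $A$, with $a^{(0)}$ invertible and $a^{(d)} = 1$.  The element $f = \sum_{k=0}^d a^{(k)}_1X_1^k$ is central in $P$.  Let $H_n^f(A,z)$ and $H_{n,+}^f(A,z)$ be the quotients of $H_n^\aff(A,z)$ and $H_{n,+}^\aff(A,z)$ by the two-sided ideals that $f$ generates in them.  Let $K = \bigoplus_w A^{\otimes n}T_w$ be the subalgebra generated by $A^{\otimes n}$ and the $T_i$, and put
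\[
  F = T_{n-1} \dotsm T_1\, f\, T_1 \dotsm T_{n-1}.
\]

\begin{lem}\label{Flem}
  The element $F$ commutes with $A^{\otimes n}$ and with $T_1,\dotsc,T_{n-2}$.  Furthermore, $F = \sum_{k=0}^d X_n^kF_k$, where $F_k \in \kk[X_1,\dotsc,X_{n-1}]K$, $F_d = 1$, and $F_0$ is a unit of $K$.
\end{lem}

\begin{proof}
  The first claim follows from \eqref{Ta} and the braid relations: moving $T_j$ through $T_{n-1} \dotsm T_1$ turns it into $T_{j+1}$, which commutes with $f$ and is turned back into $T_j$ by $T_1 \dotsm T_{n-1}$.

  For $k \ge 1$, \eqref{Tg} gives $T_mX_m^kT_m = X_{m+1}^k - \sum_{r=1}^{k-1} X_{m+1}^rX_m^{k-r}c_mT_m$.  Moreover, we have $T_m\,pX_m^rh\,T_m = p\,(T_mX_m^rT_m)(T_m^{-1}hT_m)$ for $p \in \kk[X_1,\dotsc,X_{m-1}]$ and $h \in K$.  By induction on $m$, it follows that
  \[
    T_{m-1} \dotsm T_1X_1^kT_1 \dotsm T_{m-1}
    \in X_m^k + \sum_{r=1}^{k-1} X_m^r\,\kk[X_1,\dotsc,X_{m-1}]K.
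  \]
  Take $m = n$, multiply on the left by $a^{(k)}_n$, and sum over $k$.  The term $k = 0$ of $f$ contributes the unit $F_0 = a^{(0)}_nT_{n-1} \dotsm T_1T_1 \dotsm T_{n-1}$.
\end{proof}

\subsection{Basis Theorem}

\begin{theo}[{\cite[Th.~4.10]{RS20}}]\label{cyclobasis}
  The images of the elements $X^\lambda \ba T_w$, where $\lambda \in \{0,\dotsc,d-1\}^n$, $\ba \in B^{\otimes n}$ and $w \in S_n$, form a basis of $H_n^f(A,z)$ and of $H_{n,+}^f(A,z)$.
\end{theo}

\begin{proof}
  We use induction on $n$.  Write $H = H_n^\aff(A,z)$.  By Theorem~\ref{affbasis}, we may regard $H' = H_{n-1}^\aff(A,z)$ as a subalgebra of $H$, and it commutes with $X_n$.  Let $J$ be the ideal of $H'$ generated by $f$.  (For $n = 1$, take $H' = \kk$ and $J = 0$.)  The same theorem shows that
  \[
    H = \bigoplus_{k \in \Z} X_n^kE,
    \qquad \text{where} \quad
    E = \kk[X_1^{\pm1},\dotsc,X_{n-1}^{\pm1}]K
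    = \bigoplus_{b \in B} \bigoplus_{j=1}^n H'\,b_nT_{n-1} \dotsm T_j
  \]
  is free over $H'$ on the displayed elements.  So $H/JH = \bigoplus_k X_n^kM$ with $M = E/JE$.  By induction, $M$ has a basis consisting of the elements in the statement that have $\lambda_n = 0$.

  Define $\psi \colon H \to H$ by $\psi(X^\lambda h) = X^\lambda Fh$ for $\lambda \in \Z^n$ and $h \in K$.  By Lemma~\ref{Flem} and \eqref{Tg}, $\psi$ commutes with left multiplication by $P$ and by $T_1,\dotsc,T_{n-2}$, and hence by $H'$.  We claim that
  \begin{equation}\label{ideal}
    HfH = JH + \psi(H).
  \end{equation}
  The inclusion $\supseteq$ is clear.  Since $f$ is central in $P$, we have $HfH = HfK$, which is the sum of the spaces $H'X_n^kb_nT_{n-1} \dotsm T_j\,fK$.  For $j = 1$, this space equals $H'X_n^kb_nFK \subseteq \psi(H)$.  For $j > 1$, it lies in $JH$, because $f$ commutes with $X_n^kb_nT_{n-1} \dotsm T_j$.  This proves \eqref{ideal}.

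  Thus $H_n^f(A,z)$ is the cokernel of the map induced by $\psi$ on $\bigoplus_k X_n^kM$.  By Lemma~\ref{Flem},
  \[
    \psi(X_n^rv) = \sum_{k=0}^d X_n^{r+k}\psi_k(v), \qquad v \in E,
  \]
  where $\psi_k \colon E \to E$ is given by $X^\lambda h \mapsto X^\lambda F_kh$.  Each $\psi_k$ is $H'$-linear because $\psi$ is, and $\psi_0$ and $\psi_d$ are bijective.  So $\psi_0$ and $\psi_d$ induce bijections of $M$.

  Now divide with remainder.  Modulo the image of $\psi$, we can use $\psi_d$ to remove the powers $X_n^k$ with $k \ge d$, and $\psi_0$ to remove those with $k < 0$.  On the other hand, the highest and lowest powers of $X_n$ in a nonzero element of the image differ by at least $d$.  Hence the cokernel is identified with $\bigoplus_{k=0}^{d-1} X_n^kM$, as required.

  For $H_{n,+}^f(A,z)$, repeat the proof with polynomials in place of Laurent polynomials, using Corollary~\ref{bases}.
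\end{proof}

\begin{rem}
  In particular, the natural map $H_{n,+}^f(A,z) \to H_n^f(A,z)$ is an isomorphism, which is \cite[Prop.~4.5]{RS20}.  For $A = \kk$, Theorem~\ref{cyclobasis} goes back to Ariki and Koike \cite[Th.~3.10]{AK94}.
\end{rem}

\end{document}
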